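\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\im}{im}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quest}[theorem]{Question}

\begin{document}

\title{Strictly Positive Riesz Functionals and the Number of Atoms in Representing Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fialkow and Nie proved that a truncated moment sequence with a strictly positive Riesz functional has a representing measure. We determine how many atoms such a measure may need, up to an additive constant, for every even degree $2d\ge4$ and every sufficiently large number $n$ of variables. With $N=\binom{n+2d}{2d}$, we show that $N-(n+1)^2+2$ atoms always suffice, and that an open set of sequences requires at least $N-(n+1)^2-c_d$ atoms, where $c_d$ does not depend on $n$. Earlier bounds left a gap of order $n^{d+1}$.
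\end{abstract}

\noindent{\bf Keywords:} truncated moment problem, strict positivity, Carath\'eodory number, moment cone, zeros of nonnegative polynomials

\medskip
\noindent{\bf AMS subject classifications:} 44A60, 47A57, 14P05, 52A20

\section{Introduction}

Write $\mc P_k=\mc P_k(\R^n)$ for the real polynomials of degree at most $k$, and put $N=\dim\mc P_{2d}=\binom{n+2d}{2d}$. A real sequence $y=(y_\alpha)_{|\alpha|\le 2d}$ determines the {\it Riesz functional} $L_y:\mc P_{2d}\to\R$ with $L_y(x^\alpha)=y_\alpha$. A {\it representing measure} for $y$ is a positive Borel measure $\mu$ on $\R^n$ with $L_y(p)=\int p\,d\mu$ for all $p\in\mc P_{2d}$. Given a closed set $K\subseteq\R^n$, one calls $L_y$ {\it $K$-positive} if $L_y(p)\ge0$ whenever $p|_K\ge0$, and {\it strictly $K$-positive} if, in addition, the inequality is strict whenever $p|_K\not\equiv0$. The prefix is dropped when $K=\R^n$. Our starting point is the main theorem of Fialkow and Nie, which reads as follows in even degree.

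\begin{theorem}[Theorem 1.3, \cite{FN}]\label{thm:FN}
Assume that no nonzero element of $\mc P_{2d}$ vanishes on $K$. Then every $y$ with $L_y$ strictly $K$-positive has a representing measure supported in $K$.
\end{theorem}

As an existence criterion, this has since been completed by the theory of the core variety \cite{BF,DS1}. The size of the measure is much less well understood.

\begin{quest}\label{q:main}
What is the least number $C_{n,2d}$ such that every $y$ with $L_y$ strictly positive has a representing measure with at most $C_{n,2d}$ atoms?
\end{quest}

The answer is known in the cases where nonnegative polynomials are sums of squares. Classically $C_{1,2d}=d+1$, and $C_{n,2}=n+1$ by \cite[Theorem 4.5]{FN}. Curto and Yoo \cite{CY} improved the bound $C_{2,4}\le15$ of \cite{FN} to $C_{2,4}=6$. For bounds in the plane in higher degree, see \cite{DS2,RS}. In general, Richter's theorem \cite{Ri} gives $C_{n,2d}\le N$, and the refinements known to us for arbitrary $n$ save $O(n)$ atoms at most (cf.\ \cite{DK,DS2,DS3}). The strongest lower bound known to us is due to di~Dio and Kummer \cite{DK}, who found moment sequences requiring
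\begin{equation}\label{eq:DK}
N-n\binom{n+d}{d}+\binom n2
\end{equation}
atoms. For fixed $d$, these results place $N-C_{n,2d}$ somewhere below a multiple of $n^{d+1}$, without determining its order of growth. We answer Question~\ref{q:main} with an error that stays bounded as $n$ grows.

\begin{theorem}\label{thm:main}
For each $d\ge2$ there are constants $n_d$ and $c_d$ such that the following hold for all $n\ge n_d$.

(i) If $L_y$ is strictly positive, then $y$ has a representing measure with at most $N-(n+1)^2+2$ atoms.

(ii) If the closed set $K\subseteq\R^n$ has nonempty interior, there is a nonempty open set of sequences $y$, with $L_y$ strictly $K$-positive, that have no representing measure supported on fewer than $N-(n+1)^2-c_d$ points.

In particular,
\[
N-(n+1)^2-c_d\ \le\ C_{n,2d}\ \le\ N-(n+1)^2+2 .
\]
\end{theorem}

The number $(n+1)^2$ is the dimension of $GL_{n+1}$. To see why it appears, let $p\in\mc P_{2d}$ be nonnegative and put $\partial_0p=2d\,p-\sum_ix_i\partial_ip\in\mc P_{2d-1}$. Every element of
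\begin{equation}\label{eq:J}
J(p)=\mc P_1\,\partial_0p+\mc P_1\,\partial_1p+\dots+\mc P_1\,\partial_np
\end{equation}
vanishes at the zeros of $p$, and $\dim J(p)\le(n+1)^2$. For (i), we show that about $(n+1)^2$ dimensions are lost in this way along a suitable chain of faces of the moment cone. For (ii), we construct a nonnegative $p$ whose finitely many zeros satisfy only boundedly many equations of degree $2d$ beyond \eqref{eq:J}.

Several ingredients come from earlier work. Removing one atom at a time along a chain of faces is a standard device (cf.\ \cite{IL}). Finite zero sets were used for lower bounds in \cite{Re92,DS2,DK}; the bound \eqref{eq:DK} comes from a grid. The same principle underlies the lower bounds for the cp-rank in \cite{BSU,La}. Perturbing a sum of squares with nondegenerate zeros goes back to Hilbert (see \cite{Re07,BIK}).

Part (i) is proved in Section 2. Section 3 supplies nonnegative polynomials with many freely movable zeros, and Section 4 assembles these into a proof of part (ii). Throughout, $d\ge2$ is fixed, and ``large'' means larger than a constant depending only on $d$.

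\section{Faces, symmetries, and representing measures}

Put $m=n+1$. Let $V$ be the space of forms of degree $2d$ in $x_0,\dots,x_n$, identified with $\mc P_{2d}$ by setting $x_0=1$. For $u\in\R^m$, let $e_u\in V^*$ be evaluation at $u$. The finite sums of such functionals form a closed pointed convex cone $Q$, dual to the cone of nonnegative forms. Thus $L_y$ is positive exactly when it lies in $Q$, and strictly positive exactly when it lies in the interior of $Q$. An expression $L_y=\sum e_{u_i}$ gives a representing measure provided that $x_0(u_i)\ne0$ for all $i$. The set of sums of at most $r$ evaluations is closed, since $\sum\|u_i\|^{2d}$ is the value of $\sum e_{u_i}$ at $\|x\|^{2d}$.

A real $m\times m$ matrix $\xi$ acts on $V$ and $V^*$ by
\[
(\xi f)(u)=\tfrac{d}{dt}f(e^{t\xi}u)\big|_{t=0},\qquad (\xi L)(f)=L(\xi f).
\]
For $L\in Q$, let $E(L)$ be the span of the smallest face of $Q$ containing $L$, and let $X(L)=\{u:e_u\in E(L)\}$. (This is the homogeneous version of the core variety.) The face is generated by the $e_u$ with $u\in X(L)$, and $L$ lies in its relative interior. Hence
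\begin{equation}\label{eq:relint}
f\ge0\text{ on }X(L),\quad L(f)=0\quad\Longrightarrow\quad f=0\text{ on }X(L).
\end{equation}
Note that $\xi$ preserves $E(L)$ if and only if the flow $e^{t\xi}$ preserves $X(L)$. This can be tested on $L$ alone.

\begin{lem}\label{lem:stab}
If $\xi L\in E(L)$, then $X(L)$ is invariant under $e^{t\xi}$ for all $t\in\R$.
\end{lem}

\begin{proof}
Let $X=X(L)$ and $\tilde X=\bigcup_te^{t\xi}X$. Suppose that $f\ge0$ on $\tilde X$ and $L(f)=0$. We claim that $\xi^jf=0$ on $X$ for all $j$. For $j=0$ this is \eqref{eq:relint}. Assume it for all orders below $j$. Since $t\mapsto f(e^{t\xi}u)$ is nonnegative for $u\in X$, we get $\xi^jf\ge0$ on $X$. Also $L(\xi^jf)=(\xi L)(\xi^{j-1}f)=0$, because $\xi L\in E(L)$. The claim now follows from \eqref{eq:relint}.

By analyticity, $f=0$ on $\tilde X$. Thus $L$ is in the relative interior of the cone generated by $\{e_u:u\in\tilde X\}$. That cone therefore lies in the smallest face containing $L$, so $\tilde X=X$.
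\end{proof}

Now fix $L$ in the interior of $Q$. A {\it greedy decomposition} of $L$ is obtained as follows. Start with $L_0=L$, and write $E_i=E(L_i)$, $X_i=X(L_i)$. If $L_i\ne0$, choose a nonzero $u_i\in X_i$, scale it so that $\max\{t:L_i-te_{u_i}\in Q\}=1$, and set $L_{i+1}=L_i-e_{u_i}$. Then $L_{i+1}$ is on the relative boundary of the face of $L_i$. A supporting hyperplane gives $f_i\in V$ with
\begin{equation}\label{eq:fi}
f_i\ge0\text{ on }X_i,\qquad f_i=0\text{ on }X_{i+1},\qquad f_i(u_i)>0.
\end{equation}
We obtain a chain $V^*=E_0\supsetneq\dots\supsetneq E_r=0$ and an expression $L=\sum_{i<r}e_{u_i}$ with linearly independent terms. Define
\[
\g_i=\{\xi:\xi E_j\subseteq E_j\text{ for all }j\le i\},\qquad
\mc T=\mathrm{span}\{\xi e_{u_i}:\xi\in\g_0,\ i<r\},\qquad \kappa=\dim\mc T-r.
\]
Here $\g_0$ consists of all matrices, and every $\g_i$ contains the scalars. The space $\mc T$ contains each $e_{u_i}$, and its annihilator consists of the forms whose gradient vanishes at every $u_i$. Our aim is to arrange that $\kappa\ge m^2-1$.

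\begin{lem}\label{lem:drop}
Every greedy decomposition satisfies $\kappa\ge m^2-\dim\g_r$.
\end{lem}

\begin{proof}
The space $\mc T\cap E_i$ contains $e_{u_i}$ and $\g_iL_{i+1}$. By Lemma~\ref{lem:stab}, the image of $\g_iL_{i+1}$ in $E_i/E_{i+1}$ has dimension $\dim\g_i-\dim\g_{i+1}$. For $\xi\in\g_i$ and $u\in X_{i+1}$, the function $t\mapsto f_i(e^{t\xi}u)$ has a minimum at $0$. Hence $\xi f_i=0$ on $X_{i+1}$. It follows that $f_i$ is annihilated by $\g_iL_{i+1}+E_{i+1}$, though not by $e_{u_i}$. Therefore
\[
\dim(\mc T\cap E_i)-\dim(\mc T\cap E_{i+1})\ge1+\dim\g_i-\dim\g_{i+1},
\]
and we sum over $i$.
\end{proof}

The next two lemmas deal with the possibility that $\g_r$ contains more than the scalars.

\begin{lem}\label{lem:expand}
If $m$ is large and $\kappa<m^2$, then $N-r<8dm^2$.
\end{lem}

\begin{proof}
Give $V^*=\mathrm{Sym}^{2d}\R^m$ the inner product inherited from the tensor power. The matrix units $\xi_{ab}$ and $\xi_{ba}$ then act as adjoint operators. The Casimir operator $\sum\xi_{ab}\xi_{ba}$ acts on $V^*$ as $2d(2d+m-1)$. The module $\mathrm{End}(V^*)$ is the sum of the irreducible modules of highest weights $(j,0,\dots,0,-j)$, $0\le j\le2d$, on which the Casimir operator acts as $2j(j+m-1)$. So it is at least $2m$ on traceless endomorphisms.

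Let $A$ be the orthogonal projection onto the span of the $e_{u_i}$, and $A'$ the projection onto the orthogonal complement of that span in $\mc T$. Then $(1-A)\xi_{ab}A=A'\xi_{ab}A$. In the Frobenius norm,
\[
2m\,\frac{r(N-r)}N\le\sum_{a,b}\|[\xi_{ab},A]\|^2
=2\sum_{a,b}\|A'\xi_{ab}A\|^2\le2\sum_{a,b}\|A'\xi_{ab}\|^2=4d(2d+m-1)\kappa .
\]
For $m\ge2d$ this gives $\min(r,N-r)<8dm^2$.

Choose a linear form $\ell$ that vanishes at no $u_i$. If $F$ is a cubic form and $\mc T$ annihilates $\ell^{2d-3}F$, then $\nabla F(u_i)=0$ for all $i$. Hence $L((\ell^{d-2}\partial_aF)^2)=0$ for all $a$, and strict positivity gives $F=0$. Thus $\dim\mc T\ge\binom{m+2}3$. Consequently $r>\binom{m+2}3-m^2\ge8dm^2$ for large $m$.
\end{proof}

\begin{lem}\label{lem:sym}
If $m$ is large, then $L$ has a greedy decomposition for which either $\dim\g_r=1$ or $N-r\ge8dm^2$.
\end{lem}

\begin{proof}
Put $c=50d$ and $B=\binom{c+2d-1}{2d}$. Call a nonzero matrix {\it small} if its eigenvalues are real and its rank is at most $c$. As long as $\g_i$ contains a small matrix, we keep one such $\xi$ fixed, replacing it only when it ceases to belong to $\g_i$, and we choose $u_i\in X_i\cap\im\xi$. At most $m^2$ matrices are used. Each is used for at most $B$ steps, because the $e_{u_i}$ are independent.

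Suppose this rule cannot be followed, so that $X_i\cap\im\xi=\{0\}$ at some step $i\le Bm^2$. Then $X_i\subseteq\ker\xi$. Indeed, if $u\in X_i$ and $\xi u\neq0$, the curve $e^{t\xi}u$ is unbounded, since the eigenvalues are real. It lies in $X_i\cap(u+\im\xi)$, so a limiting direction lies in $X_i\cap\im\xi$. Thus $X_i$ is contained in a hyperplane, and $\dim E_i\le N-\binom{m+2}3$. However we continue, $r\le Bm^2+N-\binom{m+2}3$, which suffices.

Otherwise we reach a step at which $\g_i$ has no small element, and we continue arbitrarily. Suppose $\xi\in\g_r$ is not scalar. Write $\xi=\xi'+\xi''$ with commuting real matrices, where $\xi'$ is semisimple with imaginary eigenvalues and $\xi''$ has real eigenvalues. The operators induced on $V^*$ by $\xi'$ and $\xi''$ are polynomials in the one induced by $\xi$, so $\xi',\xi''\in\g_r$. There are two cases.

{\bf Case 1: $\xi'\ne0$.} Average each $f_i$ over the compact closure of $\{e^{t\xi'}\}$. This preserves \eqref{eq:fi}, so it produces $r$ independent forms annihilated by $\xi'$. Take complex eigencoordinates $w_1,\dots,w_m$ for $\xi'$ such that $w_1,w_2$ have different eigenvalues. For each monomial $w$ of degree $2d-1$ in $w_3,\dots,w_m$, at least one of $w_1w$, $w_2w$ has a nonzero eigenvalue. Hence $N-r\ge\binom m3$, which suffices.

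{\bf Case 2: $\xi$ has real eigenvalues.} No $\xi-\lambda I$ is small, so the eigenspaces of $\xi$ have dimensions $m_j<m-c$. Let $\mc F$ be the space of forms of degree $2d-1$ that vanish on all of them. Counting only the multiples of cubics by $x_0^{2d-4}$, we find
\[
\dim\mc F\ge\binom{m+2}3-\sum_j\binom{m_j+2}3\ge\frac m6\big[(m+1)(m+2)-(m-c)(m-c+1)\big]\ge\frac{cm^2}6 .
\]
It remains to show that $\dim\mc F\le N-r$.

Put $\delta_i=\dim E_i/E_{i+1}$. This is the dimension of the space of restrictions to $X_i$ of forms of degree $2d$ vanishing on $X_{i+1}$. Let $\mc B_i$ be the corresponding space in degree $2d-1$, and let $O_i\subseteq X_i$ be the set where some element of $\mc B_i$ is nonzero. Multiplication by a generic linear form $\ell$ is injective on $\mc B_i$.

If $\dim\mc B_i\ge\delta_i$, there are therefore endomorphisms $A_a$ of $\mc B_i$ with $x_ab=\ell\,A_ab$ for all $b\in\mc B_i$. At any $u\in O_i$ we then have $\ell(u)\ne0$, and $x_a(u)/\ell(u)$ is an eigenvalue of $A_a$. So $O_i$ lies in finitely many lines through the origin. Being invariant under $e^{t\xi}$, it consists of eigenvectors. For such $i$, an element of $\mc F$ vanishing on $X_{i+1}$ must vanish on $X_i$. For all other $i$ we have $\dim\mc B_i\le\delta_i-1$. Filtering $\mc F$ by vanishing on the sets $X_i$, we conclude that $\dim\mc F\le\sum(\delta_i-1)=N-r$.
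\end{proof}

We can now prove part (i) of Theorem~\ref{thm:main}, together with a homogeneous version.

\begin{theorem}\label{thm:upper}
Let $m$ be large. Every element of $Q$ is a sum of at most $N-m^2+1$ evaluations $e_u$. If $L_y$ is strictly positive, then $y$ has a representing measure with at most $N-m^2+2$ atoms.
\end{theorem}

\begin{proof}
Let $L$ be interior to $Q$. By Lemmas~\ref{lem:drop}--\ref{lem:sym}, it has a greedy decomposition with $\kappa\ge m^2-1$. Put $S=\mc T^\perp$ and $\sigma=\dim S$, so that
\[
r+\sigma=N-\kappa\le N-m^2+1 .
\]
The first assertion follows, by closedness, for all of $Q$. For the second, we use $\sigma+1$ additional atoms to move the $u_i$ off the hyperplane $x_0=0$.

Let $S_i$ be the space of $f\in V$ with $\nabla f(u_j)=0$ for $j\ne i$ and $\nabla f(u_i)\in\R(1,0,\dots,0)$. Then $\dim S_i\le\sigma+1$. Every nonzero $f\in S$ has $L(f)=0$, so it changes sign. Hence there is a nonempty finite set of points $b$ with $x_0(b)=1$ such that the $e_b|_S$ generate $S^*$ as a convex cone. This property is stable under perturbation. We may thus assume that any $\sigma$ of the $e_b|_S$ are independent, and that no nonzero element of any $S_i$ vanishes at $\sigma+1$ of the points. Carath\'eodory's theorem then gives distinct points $b_0,\dots,b_\sigma$ and positive numbers $\gamma_j$ with $\sum\gamma_je_{b_j}|_S=0$, that is, $\sum\gamma_je_{b_j}\in\mc T$.

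Consider the map
\[
\Phi(v,t)=\sum_{i<r}e_{v_i}+\sum_{j=0}^\sigma t_je_{b_j}.
\]
Its differential at $(u,0)$ has image $\mc T+\mathrm{span}\{e_{b_j}\}=V^*$. So $\Phi^{-1}(L)$ is a manifold near $(u,0)$, and it has a tangent vector $(\dot v,\dot t)$ with $\dot t=\gamma$. No function $x_0(\dot v_i)$ vanishes identically on the tangent space. Otherwise it would factor through $d\Phi$, giving a nonzero $f\in S_i$ that vanishes at all the $b_j$. Some tangent vector therefore has all $\dot t_j>0$ and all $x_0(\dot v_i)\ne0$. Moving slightly in $\Phi^{-1}(L)$ in this direction, we obtain a representing measure with at most $r+\sigma+1$ atoms.
\end{proof}

\section{Nonnegative polynomials with movable zeros}

Adapting a term from \cite{BIK}, we call $p\in\mc P_{2d}$ {\it round} if $p\ge0$, its homogeneous part of degree $2d$ is positive definite, and its Hessian is positive definite at each zero. A round polynomial has finitely many zeros. The following standard fact is a consequence of compactness and the implicit function theorem.

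\begin{lem}\label{lem:round}
Let $p_0$ be round, with zero set $X$. Every $p\in\mc P_{2d}$ close to $p_0$ has a unique critical point near each $z\in X$. This point and its critical value $c_z(p)$ are analytic in $p$, and the differential of $c_z$ at $p_0$ is evaluation at $z$. If all $c_z(p)\ge0$, then $p$ is round, and its zeros are those of these critical points for which $c_z(p)=0$.
\end{lem}

A finite set has {\it independent jets in degree $e$} if values and gradients at its points can be prescribed arbitrarily by an element of $\mc P_e$. By the Alexander--Hirschowitz theorem \cite{AH}, a generic set of $t$ points in $\R^a$ has this property whenever $a\ge5$, $e\ge3$ and $t(a+1)\le\dim\mc P_e(\R^a)$.

\begin{prop}\label{prop:free}
Let $s$ be large and $T=4\dim\mc P_{2d-2}(\R^s)$. There is a nonempty open set of configurations of $T$ points in $\R^s$, each of which has independent jets in degree $2d$ and is the zero set of a round polynomial.
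\end{prop}

\begin{proof}
Write $s=a+a'$ with $a=\lfloor s/2\rfloor$. Put $\rho=\dim\mc P_{d-1}(\R^a)$ and $t=\max(\rho,\lceil T/\rho\rceil)$, so that $t=O(s^{d-1})$.

Divide the coordinates of $\R^a$ into $d$ groups of nearly equal size. Let $Y_0$ consist of the $0/1$ vectors with at most one $1$ in each group. Then $|Y_0|\ge(a/d)^d\ge t$, and the indicator function of each point of $Y_0$ is a polynomial of degree $d$. Choose $Y\subseteq Y_0$ with $|Y|=t$. Consider the polynomials $x_i(x_i-1)$ and $x_i^{d-1}(x_i-1)$, the products $x_ix_j$ of distinct variables in one group, and the indicators of the points of $Y_0\setminus Y$. The sum of their squares is round, with zero set $Y$.

If $Y$ is moved slightly, each of these polynomials can be corrected by a small element of $\mc P_d$ so as to vanish on the new set. We may therefore assume that $Y$ is a generic set of $t$ points and is still the zero set of a round polynomial $P$. In particular, $Y$ has independent jets in degree $d+1$ and imposes independent conditions on $\mc P_d$, and any $\rho$ of its points impose independent conditions on $\mc P_{d-1}$. Construct $Y'\subset\R^{a'}$ and $P'$ in the same way.

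Choose $Z\subseteq Y\times Y'$ with $T$ points, at most $\rho$ in each row and in each column. We claim that $Z$ has independent jets in degree $2d$. Values can be prescribed on all of $Y\times Y'$. Given $(w,w')\in Z$, take $g\in\mc P_{d+1}(\R^a)$ vanishing on $Y$, with any given gradient at $w$ and zero gradient elsewhere on $Y$. Take $h\in\mc P_{d-1}(\R^{a'})$ with $h(w')=1$, vanishing at the other points $w''$ for which $(w,w'')\in Z$. The product $g(x)h(x')$ vanishes on $Z$. Its gradient is $(\nabla g(w),0)$ at $(w,w')$ and zero at the other points of $Z$. Exchanging the factors proves the claim.

The polynomial $P(x)+P'(x')$ is round, with zero set $Y\times Y'$, and its functions $c_z$ have independent differentials. So arbitrarily close to it there is a polynomial with $c_z=0$ for $z\in Z$ and $c_z>0$ otherwise. This polynomial is round, and its zero set is close to $Z$, hence has independent jets. A small correction now makes it vanish, together with its gradient, on any nearby configuration. Lemma~\ref{lem:round} completes the proof.
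\end{proof}

We shall also need a nonlinear version of the existence of vertices in linear programming.

\begin{lem}\label{lem:LP}
Let $\mc N$ be a finite set, $\mc W\subseteq\R^{\mc N}$ a subspace containing the constants, and $\psi\in\R^{\mc N}$. Let $F_\eps$ be $C^1$ maps into $\R^{\mc N}$, defined on any given ball in $\mc W$ for small $\eps>0$, which converge in $C^1$ on each ball to $w\mapsto w-\psi$ as $\eps\to0$. Then there are a set $\mc K\subseteq\mc N$, a sequence $\eps\to0$, and bounded $w_\eps\in\mc W$ such that $F_\eps(w_\eps)\ge0$, with equality on $\mc K$, and such that restriction $\mc W\to\R^{\mc K}$ is injective.
\end{lem}

\begin{proof}
Choose $\lambda(w)=\sum\rho_\nu w(\nu)$, with all $\rho_\nu>0$, lying in no proper subspace of $\mc W^*$ spanned by evaluations. Fix a constant function $w_0>\psi$. The set $\{w:w\ge\psi-1,\ \lambda(w)\le\lambda(w_0)\}$ is bounded, so it lies in the interior of a closed ball. Minimize $\lambda$ over the part of this ball where $F_\eps\ge0$. For small $\eps$ the point $w_0$ is feasible, so a minimizer $w_\eps$ exists and is interior to the ball.

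Pass to a sequence along which the set $\mc K$ of active constraints is constant. The derivative of each constraint in the direction of the constant function $1$ tends to $1$. The Karush--Kuhn--Tucker theorem therefore applies and gives $\lambda=\sum_{\nu\in\mc K}\mu_\nu\,dF_{\eps,\nu}(w_\eps)$ with $\mu_\nu\ge0$. Evaluating at $1$ shows that the $\mu_\nu$ are bounded. In the limit, $\lambda$ is a combination of evaluations at points of $\mc K$, so these span $\mc W^*$.
\end{proof}

\section{Moment sequences requiring many atoms}

We add many copies of two round polynomials, in separate blocks of variables, and couple the blocks by a small symmetric perturbation. Two block sizes are used in order to reach every large $n$.

\subsection{The blocks}

Fix $s\ge5$ so large that Proposition~\ref{prop:free} holds for both $s_1=s$ and $s_2=s+1$. Let $\Omega$ be the disjoint union of $\R^{s_1}$ and $\R^{s_2}$. A polynomial on $\Omega$ is a pair of polynomials, one on each component. For $c=1,2$, let $\mc L_c$ be the set of linear forms
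\[
x_i,\qquad \ell_i=x_i+x_{i+1}+x_{i+2}\qquad(i\in\Z/s_c\Z)
\]
on $\R^{s_c}$. Extend the powers $\ell^d$, $\ell\in\mc L_c$, by zero to $\Omega$, and replace the two copies of $x_1^d$ by their sum. The resulting $k=4s+1$ polynomials are independent, since $x_i^{d-1}x_{i+2}$ occurs only in $\ell_i^d$. Let $\Pi$ be their span.

In the open sets given by Proposition~\ref{prop:free}, choose configurations $Z_c\subset\R^{s_c}$ with the following properties.
\begin{itemize}
\item[(Z1)] No nonzero element of $\mc P_{2d-2}$ vanishes on $Z_c$, and no $\ell\in\mc L_c$ has a zero in $Z_c$.
\item[(Z2)] Suppose that $\sum_{\ell\in\mc L_c}a_\ell/\ell^{d-1}$ vanishes on $Z_c$, where either all $a_\ell\in\mc P_1$, or all $a_\ell\in\mc P_d$ and at most four are nonzero. Then $\ell^{d-1}$ divides $a_\ell$ for each $\ell$.
\item[(Z3)] Each $z\in Z_c$ is rational. Its second coordinate has denominator exactly $q_z$, where the $q_z$ are distinct primes exceeding $2^k\cdot4d$.
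\end{itemize}
The sums in (Z2) range over finitely many vector spaces of dimension at most $|Z_c|$. For generic $Z_c$ they vanish on $Z_c$ only if they vanish identically, and then divisibility follows by comparing poles. So (Z1) and (Z2) hold on a dense open set, while (Z3) holds on a dense set.

Put $Z=Z_1\sqcup Z_2\subset\Omega$. A {\it vector field} on $Z_c$ is a map $Z_c\to\R^{s_c}$. We say that a function on $Z_c$ or $Z$ belongs to a space of polynomials if it is the restriction of an element of that space.

\begin{lem}\label{lem:fields}
(a) Let $v$ be a vector field on $Z_c$. If $v\cdot\nabla\pi\in\mc P_d$ for all $\pi\in\Pi$, then $v$ is affine. If $v\cdot\nabla\pi\in\mc P_{d-1}$ for all $\pi\in\Pi$, then $v$ is constant.

(b) Let $v$ be a vector field on $Z$ with $v\cdot\nabla\pi\in\Pi+\mc P_{d-1}(\Omega)$ for all $\pi\in\Pi$. Then $v(z)=az+w_c$ on $Z_c$, where $w_c\in\R^{s_c}$ and the scalar $a$ does not depend on $c$.
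\end{lem}

\begin{proof}
(a) By hypothesis, $\ell^{d-1}\ell(v)$ agrees on $Z_c$ with a polynomial $a_\ell$ of degree at most $d$ (resp.\ $d-1$). Apply (Z2) to the relation $\ell_i(v)=v_i+v_{i+1}+v_{i+2}$. It shows that each $\ell(v)=a_\ell/\ell^{d-1}$ is affine (resp.\ constant).

(b) By (a), $v(z)=Az+w_c$ on $Z_c$. By (Z1), for each $\ell\in\mc L_c$ there is a polynomial identity
\[
\ell(x)^{d-1}\ell(Ax)=\sum_i\alpha_ix_i^d+\sum_i\beta_i\ell_i^d .
\]
Take $\ell=x_j$, so that the left side is divisible by $x_j$. The monomials $x_i^{d-1}x_{i+2}$ show that $\beta_i=0$ unless $i\in\{j,j-2\}$. The monomials $x_{j+1}^{d-1}x_{j+2}$ and $x_{j-2}^{d-1}x_{j-1}$ then give $\beta_j=\beta_{j-2}=0$. Hence $A$ is diagonal, say with entries $a_j$.

Next take $\ell=\ell_j$. Then $\beta_i=0$ for $i\ne j$. For distinct $i,i'\in\{j,j+1,j+2\}$, the coefficient of $x_i^{d-1}x_{i'}$ gives $(d-1)a_i+a_{i'}=d\beta_j$. So $a_j=a_{j+1}=a_{j+2}$, and $A$ is scalar. Applying the hypothesis to the sum of the two copies of $x_1^d$ shows that the scalars for $c=1,2$ agree.
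\end{proof}

The functionals $\pi\mapsto\pi(z)-\pi(z')$, with $z,z'$ in the same $Z_c$, are rational and span $\Pi^*$ by (Z1). They thus generate a lattice. Let $\Pi_\Z\subset\Pi$ be its dual lattice.

\begin{lem}\label{lem:basis}
There is a $\Z$-basis $\pi_1,\dots,\pi_k$ of $\Pi_\Z$ with the following property for $c=1,2$. If $S$ is a function on $Z_c$ with values in symmetric matrices, and $\nabla\pi_i^TS\,\nabla\pi_j\in\mc P_1$ for all $i\ne j$, then $S=0$.
\end{lem}

\begin{proof}
The property asserts the injectivity of a linear map, so it is a Zariski open condition on a real basis of $\Pi$. It is unchanged when basis vectors are rescaled. Since $SL_k(\Z)$ is Zariski dense in $SL_k(\R)$, it is enough to verify it for the basis by which $\Pi$ was defined.

For that basis, the hypothesis says that $(\ell\ell')^{d-1}\nabla\ell^TS\,\nabla\ell'$ agrees with some $a_{\ell\ell'}\in\mc P_1$ whenever $\ell\ne\ell'$ are in $\mc L_c$. At least three forms of $\mc L_c$ are nonzero at any nonzero vector, so $\mc L_c\setminus\{\ell,\ell'\}$ spans all linear forms. Expressing $\ell$ through these forms gives a relation $a_{\ell\ell'}/\ell^{d-1}=\sum\gamma_{\ell''}a_{\ell''\ell'}/\ell''^{\,d-1}$ on $Z_c$. By (Z2), $\ell^{d-1}$ divides $a_{\ell\ell'}$. By symmetry so does $\ell'^{\,d-1}$, whence $a_{\ell\ell'}=0$. Since $\mc L_c\setminus\{\ell'\}$ spans, $S\,\nabla\ell'=0$ for every $\ell'$.
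\end{proof}

Choose polynomials $\phi_j$ on $\Omega$ so that, for every $e\ge0$, the following restrict to a basis of $\mc P_e(\Omega)|_Z$: the indicators of the two components, the $\phi_j$ of degree at most $e$, and, if $e\ge d$, the $\pi_i$. This is possible by (Z1). All choices so far depend only on $d$.

\subsection{A symmetric perturbation}

Every large $n$ can be written as $M_1s_1+M_2s_2$ with both $M_1$ and $M_2$ large. Divide the coordinates of $\R^n$ into blocks $x^{(b)}\in\Omega$, of which $M_c$ lie in $\R^{s_c}$. The product of symmetric groups $\Gamma=\mathfrak S_{M_1}\times\mathfrak S_{M_2}$ permutes the blocks. For a polynomial $f$ on $\Omega$, put $\ps f=\sum_bf(x^{(b)})$.

Let $\Lambda_e\subset\mc P_e(\R^n)$ be the space of $\Gamma$-invariants. We use two classical facts. First, $\Lambda_e$ is spanned by the products of power sums $\ps{x^\alpha}$, $\alpha\ne0$, of total degree at most $e$. Second, if $M_1,M_2>2d$, these power sums and the coordinates of one block satisfy no relation of degree at most $2d$. In particular,
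\[
c_d:=\dim\Lambda_{2d}
\]
does not depend on $n$.

The {\it type} of a point of $X=Z_1^{M_1}\times Z_2^{M_2}$ is the vector $\nu=(\nu_z)_{z\in Z}$, where $\nu_z$ is the number of blocks equal to $z$. On $X$, invariants are functions of the type. The formula $\ps f(\nu)=\sum\nu_zf(z)$ makes sense for every function $f$ on $Z$. Given a type $\nu^0$, set
\[
W_i=\ps{\pi_i}-\ps{\pi_i}(\nu^0),\qquad \mc N=\{\text{types }\nu:\ W_i(\nu)\in\{0,1\}\text{ for all }i\}.
\]
Each $W_i$ is integer valued on $X$. A {\it standard monomial} is a product of distinct $W_i$ and of at most $2d$ factors $\ps{\phi_j}$, the latter not necessarily distinct. Its {\it weight} is the sum of the degrees of its factors. By (Z1), the standard monomials of weight at most $e$ span $\Lambda_e$ when $e\le2d-2$. Those of weight one will be denoted $U_1,\dots,U_{s_1+s_2}$.

\begin{lem}\label{lem:types}
If $M_1,M_2$ are large, $\nu^0$ can be chosen so that

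(a) $\nu_z\ge4d$ for all $\nu\in\mc N$ and $z\in Z$;

(b) the standard monomials are linearly independent on $\mc N$.
\end{lem}

\begin{proof}
(a) Let $\pi^*=x_2^d\prod_{z\in Z_c}q_z^d$ on $\R^{s_c}$, extended by zero. It is integer valued on $Z$, so it is an integer combination of the $\pi_i$. For $\nu\in\mc N$, the sum $\sum(\nu_z-\nu^0_z)\pi^*(z)$ thus lies in a set of at most $2^k$ integers that does not depend on $\nu^0$. Modulo $q_z$, the value $\pi^*(z)$ is nonzero and all other values of $\pi^*$ are zero. Hence $\nu_z-\nu_z^0$ is confined to $2^k$ fixed residues modulo $q_z$. As $q_z>2^k\cdot4d$, a suitable residue of $\nu^0_z$ excludes $\nu_z\in\{0,\dots,4d-1\}$. The primes are distinct, so for large $M_1,M_2$ there is a type $\nu^0$ with these residues and with all entries above any prescribed bound.

(b) The $W_i$ and $\ps{\phi_j}$ are coordinates on the real affine space defined by $\sum_{z\in Z_c}\nu_z=M_c$, $c=1,2$. By lattice duality, for each $w\in\{0,1\}^k$ the affine subspace $\{W=w\}$ contains an integer point $\nu^0+\delta_w$, with $\delta_w$ independent of $\nu^0$. Its direction has a fixed basis of integer vectors $\beta_j$. If the entries of $\nu^0$ are large, all the points $\nu^0+\delta_w+\sum t_j\beta_j$ with $t_j\in\{0,\dots,2d\}$ belong to $\mc N$. A combination of standard monomials that vanishes on $\mc N$ therefore vanishes on each subspace $\{W=w\}$. Since it is multilinear in the $W_i$, its coefficients are zero.
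\end{proof}

Let $P$ be a polynomial on $\Omega$ that is round on each component and has zero set $Z$. Let $H_z$ be its Hessian at $z$. Since jets are independent, there is an analytic family $P_\zeta$, defined for small vector fields $\zeta$ on $Z$, such that $P_0=P$ and $P_\zeta$ vanishes with its gradient at the points $z+\zeta(z)$. For a vector field $\zeta$, an invariant $g\in\Lambda_{2d}$, and small $\eps>0$, consider the $\Gamma$-invariant polynomial
\begin{equation}\label{eq:p}
p=\ps{P_{\eps\zeta}}+\eps\sum_{i=1}^kW_i(W_i-1)+\eps^2g .
\end{equation}
It is a perturbation of the round polynomial $\ps P$, whose zero set is $X$. The critical value near a point of $X$ depends only on its type $\nu$. For bounded $(g,\zeta)$ and small $\eps$, this value is positive if $\nu\notin\mc N$.

For $\nu\in\mc N$ and a vector field $v$ on $Z$, put
\[
\chi_\nu=\sum_i(2W_i(\nu)-1)\pi_i,\qquad D_v=\sum_i(2W_i-1)\ps{v\cdot\nabla\pi_i}.
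\]
If we displace the blocks $z_b$ of a point of type $\nu$ to $z_b+\eps\eta_b$, then $p$ takes the value
\[
\eps^2\Big[g(\nu)+\sum_b\Big(\tfrac12(\eta_b-\zeta(z_b))^TH_{z_b}(\eta_b-\zeta(z_b))+\eta_b\cdot\nabla\chi_\nu(z_b)\Big)\Big]+O(\eps^3).
\]
By uniqueness and symmetry, all blocks equal to $z$ move to the same position $z_\nu$ at the critical point. The expansion gives
\begin{equation}\label{eq:move}
z_\nu=z+\eps\zeta(z)-\eps H_z^{-1}\nabla\chi_\nu(z)+O(\eps^2).
\end{equation}
The critical value is $\eps^2(g+D_\zeta-\psi)(\nu)+O(\eps^3)$, where $\psi(\nu)=\frac12\sum_z\nu_z\nabla\chi_\nu(z)^TH_z^{-1}\nabla\chi_\nu(z)$.

Let $\mc W\subseteq\R^{\mc N}$ be the space of all functions $g+D_\zeta$, and choose $(g,\zeta)$ linearly in terms of the element of $\mc W$ it represents. The critical values divided by $\eps^2$ are analytic in $(\eps,g,\zeta)$, so Lemma~\ref{lem:LP} applies to them. We obtain a set $\mc K\subseteq\mc N$ and, along a sequence $\eps\to0$, round polynomials $p_\eps$ of the form \eqref{eq:p} with bounded $(g,\zeta)$. Each $p_\eps$ vanishes on the set $X_\eps$ of its critical points with types in $\mc K$. Moreover,
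\begin{equation}\label{eq:K}
\text{an element of $\mc W$ that vanishes on $\mc K$ vanishes on $\mc N$.}
\end{equation}

\subsection{The equations of the zero set}

Let $\mc I$ be the space of polynomials in $\mc P_{2d}(\R^n)$ that vanish on $X_\eps$, and let $J=J(p_\eps)\subseteq\mc I$ be as in \eqref{eq:J}. Both spaces are stable under $\Gamma$.

\begin{prop}\label{prop:ideal}
For all sufficiently small $\eps$ in the sequence, $\mc I\subseteq J+\Lambda_{2d}$. Hence $\dim\mc I\le(n+1)^2+c_d$.
\end{prop}

\begin{proof}
Let $I_e\subset\mc P_e(\Omega)$ consist of the polynomials vanishing on $Z$, and let $I^{(2)}\subset I_{2d}$ consist of those whose gradient also vanishes there. We use the same notation on a single component. For $f\in I_{2d}$ and $h\in I^{(2)}$, put
\[
v_f(z)=H_z^{-1}\nabla f(z),\qquad S_h(z)=\tfrac12H_z^{-1}\nabla^2h(z)H_z^{-1}.
\]
By (Z1), the map $f\mapsto v_f$ is injective on $I_{2d-1}$, and $h\mapsto S_h$ is injective on $I^{(2)}$.

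The conditions defining $I_{2d}$ and $I^{(2)}$ are independent. So are those defining $I_{2d-1}$, because the values of a partial derivative of an element of $\mc P_{2d}$ can be prescribed on $Z$. These three spaces therefore vary continuously when $Z$ is replaced by $\{z+\eps\zeta(z)\}$. Since $I_{2d-1}\cap I^{(2)}=0$, there are linear maps $f\mapsto f^\eps$, tending to the identity, that carry each space onto its perturbed version. By \eqref{eq:move},
\begin{equation}\label{eq:lim}
\eps^{-1}f^\eps(z_\nu)\to-v_f(z)\cdot\nabla\chi_\nu(z),\qquad
\eps^{-2}h^\eps(z_\nu)\to\nabla\chi_\nu(z)^TS_h(z)\nabla\chi_\nu(z).
\end{equation}

In Steps 1--3 we parametrize a space of polynomials so that the linear conditions for vanishing on $X_\eps$ converge as $\eps\to0$. For small $\eps$, the dimension of the solution space is then at most that of the limiting system. Each limiting equation says that an element of $\mc W$ vanishes on $\mc K$. By \eqref{eq:K} and Lemma~\ref{lem:types}(b), we may therefore replace $W_i^2$ by $W_i$ and compare coefficients of standard monomials.

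\medskip\noindent{\bf Step 1.}\quad {\it The space $\mc I\cap\Lambda_{2d-1}$ lies in the span of $\partial_0p_\eps,\dots,\partial_np_\eps$.}

Every element of $\Lambda_{2d-1}$ has the form $\Psi+\eps^{-1}\ps{f^\eps}$, where $f\in I_{2d-1}$ and $\Psi$ is a combination of standard monomials of weight at most $2d-1$. The limiting system is $\Psi=D_{v_f}$. Expand $v_f\cdot\nabla\pi_i$ in our basis of functions on $Z$. If $\deg\phi_j\ge d$, the monomial $W_i\ps{\phi_j}$ does not occur in $\Psi$, so $\phi_j$ does not occur in this expansion. Thus $v_f\cdot\nabla\pi_i\in\Pi+\mc P_{d-1}(\Omega)$ for all $i$. Since $v_f$ determines $f$ and $\Psi$, Lemma~\ref{lem:fields}(b) bounds the dimension of the solution space by $s_1+s_2+1$.

Now $\partial_0p_\eps$ is a solution, and so are the $s_1+s_2$ sums $\sum_b\partial p_\eps/\partial x^{(b)}_i$, each taken over the blocks of one size. Their limits are $\ps{2dP-x\cdot\nabla P}$ and the $\ps{\partial_iP}$, one component at a time. These are independent, as the associated vector fields are $-z$ and the constant coordinate fields. So these solutions span $\mc I\cap\Lambda_{2d-1}$.

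\medskip\noindent{\bf Step 2.}\quad {\it Suppose that $F\in\mc I$ changes sign under each of $t\ge2$ disjoint transpositions in $\Gamma$, and is invariant under the permutations of the remaining blocks. Then $F\in J$.}

Label the transposed pairs $(1,2),\dots,(2t-1,2t)$. Every monomial of $F$ involves each pair, so we may assume $t\le2d$. Let $\Alt$ be antisymmetrization over the $t$ transpositions. Let $\mc A_e$ be its image on the polynomials of degree at most $e$ in the first $2t$ blocks; note that $\mc A_1=0$. Then $F=\sum_\mu F_\mu\,\mu$, where $\mu$ runs over the standard monomials of weight $w(\mu)\le2d-2$, and $F_\mu\in\mc A_{2d-w(\mu)}$. By Lemma~\ref{lem:types}(a), every choice of points $z_1,\dots,z_{2t}$ of $Z$, in the appropriate components, occurs in these blocks for every $\nu\in\mc K$.

Choose a basis of polynomials on each block that is adapted to the degree and to the spaces $I_e$, and take tensor products. Since $I_{2d-2}=0$, a polynomial of degree at most $2d$ that vanishes at all $(z_1,\dots,z_{2t})$ is a sum of terms $f(x^{(b)})$ with $f\in I_{2d}$, and terms $f(x^{(b)})x_j^{(b')}$ with $f\in I_{2d-1}$. The latter terms do not occur below degree $2d$. Hence $\mc A_e$ contains no such nonzero polynomial unless $t=2$ and $e=2d$. For $t\ge3$ the limiting system thus has only the zero solution, and $F=0$.

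For $t=2$, write
\[
F=\sum_\mu F_\mu\,\mu+\eps^{-1}\Alt\Big(\sum_jf_j^\eps(x^{(1)})\,x_j^{(3)}+\sum_jx_j^{(1)}\,\tilde f_j^\eps(x^{(3)})\Big).
\]
Here $f_j,\tilde f_j\in I_{2d-1}$, and the coefficient of $\mu=1$ now lies in a fixed complement of the vanishing subspace of $\mc A_{2d}$. In the limiting system, the $f_j$ and $\tilde f_j$ determine all the $F_\mu$. Comparing coefficients of $W_i$ shows that
\[
\Alt\Big(\sum_j(v_{f_j}\cdot\nabla\pi_i)(z_1)\,z_{3,j}+\sum_jz_{1,j}\,(v_{\tilde f_j}\cdot\nabla\pi_i)(z_3)\Big)
\]
agrees with a polynomial of degree at most $d$ in $(z_1,\dots,z_4)$. Apply, in the variable $z_1$, any linear functional $\theta$ that annihilates $\mc P_{d-1}$. We find that $\sum_j\theta(v_{f_j}\cdot\nabla\pi_i)(z_{3,j}-z_{4,j})$ is constant, so its coefficients vanish. By Lemma~\ref{lem:fields}(a), each $v_{f_j}$ is constant. The same holds for each $v_{\tilde f_j}$.

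If the two pairs have block sizes $s_c$ and $s_{c'}$, the solution space thus has dimension at most $2s_cs_{c'}$. But $J$ contains that many solutions, namely
\[
\Alt\big(x_j^{(3)}\,\partial p_\eps/\partial x_i^{(1)}\big),\qquad\Alt\big(x_i^{(1)}\,\partial p_\eps/\partial x_j^{(3)}\big).
\]
They are independent for small $\eps$, because the $\partial_iP$ are independent modulo $\mc P_1$. So $F\in J$.

\medskip\noindent{\bf Step 3.}\quad {\it If $G\in\mc I$ is fixed by the stabilizer of one block, then $G\in J+\Lambda_{2d}$.}

Write $x\in\R^{s_c}$ for this block, and put $\mc G=\Lambda_{2d}+\sum_jx_j\Lambda_{2d-1}$. Suppose first that $G=\Psi_0+\sum x_j\Psi_j\in\mc G$. For each $\nu\in\mc K$ the points $z_\nu$, $z\in Z_c$, affinely span $\R^{s_c}$, so all the $\Psi_j$ vanish on $X_\eps$. Step 1 gives $G\in J+\Lambda_{2d}$.

In general, $G$ is congruent modulo $\mc G$ to
\[
\sum_{w(\mu)\le2d-2}G_\mu(x)\,\mu+\eps^{-1}\Big(f_0^\eps(x)+\sum_{j\ge1}U_jf_j^\eps(x)\Big)+\eps^{-2}h^\eps(x).
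\]
Here $h\in I^{(2)}$, the polynomial $f_0$ lies in a fixed complement of $I^{(2)}$ in $I_{2d}$, and $f_j\in I_{2d-1}$ for $j\ge1$. Each $G_\mu$ lies in a fixed complement of $\mc P_1+I_{2d-w(\mu)}$ in $\mc P_{2d-w(\mu)}$. Since $G\in\mc I$, for each $\nu\in\mc K$ the value of this expression at $x=z_\nu$ is an affine function of $z_\nu$. By \eqref{eq:lim}, the limiting system says that
\[
\sum_\mu G_\mu\,\mu-\sum_i(2W_i-1)\Big(v_{f_0}+\sum_jU_jv_{f_j}\Big)\cdot\nabla\pi_i+\sum_{i,l}(2W_i-1)(2W_l-1)\,\nabla\pi_i^TS_h\nabla\pi_l
\]
is an affine function of $z\in Z_c$ for every $\nu\in\mc K$. Applying the functionals in $z$ that annihilate $\mc P_1$, we see that the coefficient of each standard monomial is affine.

The coefficients of $W_iW_l$, $i\ne l$, give $S_h=0$ by Lemma~\ref{lem:basis}, so $h=0$. The coefficients of $W_iU_j$ give $v_{f_j}\cdot\nabla\pi_i\in\mc P_{d-1}$, and those of $W_i$ give $v_{f_0}\cdot\nabla\pi_i\in\mc P_d$. By Lemma~\ref{lem:fields}(a), $v_{f_0}$ is affine and the other $v_{f_j}$ are constant. These fields determine the $f_j$ and the $G_\mu$. So the polynomials $G$ in question span, modulo $\mc G$, a space of dimension at most $s_c(s_c+1)+s_c(s_1+s_2)$.

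Again $J$ supplies that many: the products of $\partial p_\eps/\partial x_i$ with $1$, with the $x_j$, and with the $U_j$. They are independent modulo $\mc G$ for small $\eps$, because their limits are. Indeed, if $\sum a_i(x)\partial_iP\in\mc P_1$ with affine $a_i$, then this polynomial is zero by (Z1). Its gradient at $z$ is $H_za(z)$, so $a=0$. Hence $G\in J+(\mc G\cap\mc I)\subseteq J+\Lambda_{2d}$.

\medskip\noindent{\bf Step 4.}\quad Let $\mc I'$ be a $\Gamma$-stable complement of $\mc I\cap(J+\Lambda_{2d})$ in $\mc I$. Suppose some nonzero $F\in\mc I'$ changes sign under $t\ge2$ disjoint transpositions, and take $t$ maximal. Then $F$ is fixed by every transposition $\tau$ of the remaining blocks, since otherwise $F-\tau F$ would contradict maximality. Step 2 shows that this is impossible.

By Young's rule, the only irreducible representations of $\Gamma$ without such a vector are the trivial one and the standard representations of the two factors. Each of these has a nonzero vector fixed by the stabilizer of a block. By Step 3, none of them occurs in $\mc I'$. Hence $\mc I'=0$.
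\end{proof}

We now restate and prove part (ii) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lower}
Let $n$ be large, and let $K\subseteq\R^n$ be closed with nonempty interior. There is a nonempty open set of strictly $K$-positive functionals, none of which is a sum of fewer than $N-(n+1)^2-c_d$ evaluations $e_u$, $u\in\R^{n+1}$.
\end{theorem}

\begin{proof}
Take $p=p_\eps$ as in Proposition~\ref{prop:ideal}. After an affine change of variables, its finite zero set $A$ lies in a ball contained in $K$. The evaluations at points of $A$ span a space of dimension $h\ge N-(n+1)^2-c_d$. Choose a positive combination $L_0$ of them that is not in the span of any $h-1$ of them.

Since $L_0(p)=0$, any expression $L_0=\sum e_{u_i}$ uses only zeros of the homogenization of $p$. As $p$ is round, these are multiples of the vectors $(1,a)$, $a\in A$. So at least $h$ terms are needed (cf.\ \cite[Theorem 18]{DS2}). By closedness, the same holds throughout a neighborhood of $L_0$. Adding a small multiple of Lebesgue measure on the ball gives a strictly $K$-positive functional in this neighborhood. Strict $K$-positivity is an open condition when $K$ has nonempty interior \cite[Lemma 2.3]{FN}, and the theorem follows.
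\end{proof}

\begin{remark}
Identifying $e_u$ with $(u\cdot x)^{2d}$ turns $Q$ into the cone of sums of $2d$-th powers of real linear forms in $m$ variables, studied in \cite{Re92}. Theorems~\ref{thm:upper} and~\ref{thm:lower} show that, for large $m$, the greatest number of summands needed lies between $N-m^2-c_d$ and $N-m^2+1$.
\end{remark}

We have not determined $C_{n,2d}$ exactly. The constant $c_d$ arises because Proposition~\ref{prop:ideal} places no restriction on the $\Gamma$-invariant equations. Also, our threshold $n_d$ depends on $d$, so Theorem~\ref{thm:main} does not cover fixed $n$ with $d\to\infty$. A positive answer to the following question would allow $c_d=0$.

\begin{quest}
For $d\ge2$ and large $n$, is there a round $p\in\mc P_{2d}(\R^n)$ such that every element of $\mc P_{2d}$ vanishing at the zeros of $p$ belongs to $J(p)$?
\end{quest}

\end{document}
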